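# Gopakumar–Vafa invariants in higher rank and holomorphic Casson invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stable bundle on a Calabi–Yau threefold can degenerate to another bundle together with a one-cycle. We compute the contribution of such a degenerate object to Donaldson–Thomas theory, in every rank and for every one-cycle, provided that it admits no infinitesimal bubbling. The answer is a product of universal series whose exponents are determined by the local Gopakumar–Vafa invariants. In rank $r$, a curve of genus $g$ enters with the factor $r^g$. Dividing by this product gives a deformation invariant count of the kind sought by Donaldson–Thomas and Donaldson–Segal.

## 1. Introduction

### 1.1. Background

Let $X$ be a smooth projective Calabi–Yau threefold. Donaldson and Thomas [DT] proposed to count stable vector bundles on $X$, by analogy with the Casson invariant. The invariant constructed by Thomas [Tho] counts stable sheaves. It therefore also counts *ideal instantons* $(E,\gamma)$, where $E$ is the double dual of a sheaf and $\gamma$ is the one-cycle along which the two differ.

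In rank one, the contribution of $(\mathcal O_X,\gamma)$ is encoded by the local Gopakumar–Vafa (GV) invariants $n_{g,\gamma}$ studied by Maulik and Toda [MT]. In higher rank an ideal instanton can turn into a bundle when $X$ is deformed, so the bundles alone do not give an invariant. Donaldson and Segal [DS] proposed that curves should carry weights which stay constant as long as no bubbling is possible. This raises two questions. Is there a GV formula in higher rank? Can it be used to separate the bundles from the curves? We answer both, allowing arbitrary one-cycles in arbitrarily singular Chow varieties.

### 1.2. Very stable bundles

Let $E$ be a vector bundle of rank $r$. An *$E$-pair* is a morphism $a\colon E\to F$ with zero-dimensional cokernel, where $F$ is a pure one-dimensional sheaf with compact support. Let $P_N(E,\gamma)$ be the projective space of moduli of $E$-pairs with cycle $[F]=\gamma$ and $\chi(E,F)=N$. With $\nu$ the Behrend function of the relevant moduli stack, set
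$$Z_E=\sum_\gamma Z_E(\gamma)\,t^\gamma,\qquad Z_E(\gamma)=\sum_N(-z)^N\int_{P_N(E,\gamma)}\nu(F)\,de .$$
The series $Z_E(\gamma)$ depends only on an analytic neighbourhood of $\gamma$.

The directions in which the complex $(E\to F)$ might bubble are the classes $b\in\operatorname{Ext}^2(F,E)$.

**Definition 1.1.** Consider a holomorphic family of Calabi–Yau threefolds over a disc with coordinate $s$, whose central fibre is a neighbourhood of the support of $F$. Given a deformation of $F$ in this family modulo $s^n$, the obstruction to extending it modulo $s^{n+1}$ lies in $\operatorname{Ext}^2(F,F)$. Elements arising in this way, including $0$, are called *obstruction classes*.

An $E$-pair $(F,a)$ is *regular* if $a\circ b$ is an obstruction class only for $b=0$. The bundle $E$ is *very stable along $\gamma$* if all $E$-pairs with cycle $\le\gamma$ are regular.

Line bundles are very stable along every cycle. Along a reduced curve, it suffices that $E$ have no nonzero nilpotent Higgs field (Corollary 2.2), which is the condition studied by Laumon [Lau].

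**Theorem 1.2.** *If $(F,a)$ is a regular $E$-pair on $X$ and $I=(E\to F)$, then*
$$\nu(I)=(-1)^{\chi(E,F)}\,\nu(E)\,\nu(F).$$

So a very stable ideal instanton contributes $Z_E(\gamma)$ times the contribution of $E$.

### 1.3. The GV formula in higher rank

A *germ of type $(g,r,d)$* is an analytic Calabi–Yau neighbourhood of a smooth compact curve $C$ of genus $g$, together with a bundle of rank $r$ and degree $d$ on $C$ defined on that neighbourhood. Very general germs are defined in Section 4.1.

**Theorem 1.3.** *There is a series $W_{g,r,d}(z,t)\in1+t\,\mathbb Z((z))[[t]]$ with the following property. For a very general germ of type $(g,r,d)$, the bundle $E$ is very stable along every $mC$, and $\sum_mZ_E(mC)t^m=W_{g,r,d}$. Moreover*
$$W_{g,r,d}=1+t\,r^g\sum_{N\equiv-d\ (r)}\binom{2g-2}{N+g-1}z^N+O(t^2),\tag{1.1}$$
$$W_{0,r,d}=\prod_{N>0,\ N\equiv-d\ (r)}\bigl(1-(-z)^Nt\bigr)^N.\tag{1.2}$$

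The curves on a projective threefold are far from general. Our main result is that these series nevertheless govern all of them.

**Theorem 1.4.** *There are unique constructible functions $e_g\colon\operatorname{Chow}(X)\to\mathbb Z$, $g\ge0$, with the following property. For every bundle $E$ on $X$, of any rank $r$, the identity*
$$Z_E=\prod_{\gamma'>0}\ \prod_{g\ge0}W_{g,\,r,\,c_1(E)\cdot\gamma'}\bigl(z,t^{\gamma'}\bigr)^{e_g(\gamma')}\tag{1.3}$$
*holds in the coefficient of $t^\gamma$ whenever $E$ is very stable along $\gamma$. The $e_g$ are determined by the local GV invariants, and $e_g(\gamma)=n_{g,\gamma}$ unless $\gamma$ is a proper multiple of a cycle.*

Here $n_{g,\gamma}$ is defined through stable pairs. It is the invariant $n^{P,\mathrm{loc}}_{g,\gamma}$ of [MT], conjectured there to agree with the one defined by vanishing cycles. For an irreducible cycle the theorem reads
$$Z_E(\gamma)=\sum_{g\ge0}r^g\,n_{g,\gamma}\sum_{N\equiv-c_1(E)\cdot\gamma\ (r)}\binom{2g-2}{N+g-1}z^N .$$
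Thus each genus is rescaled differently, and rank $r$ does not behave like $r$ copies of rank one.

### 1.4. Holomorphic Casson invariants

Fix a rank $r$ and a first Chern class of degree prime to $r$. In Section 6 we divide the local contributions of ideal instantons by the right side of (1.3). This gives a function $\lambda(E,\gamma)$.

**Theorem 1.5.** *The Euler integral of $\lambda$ is a series with integer coefficients which is invariant under polarized deformations of $X$. If $E$ is a stable bundle, then $\lambda(E,0)$ is its usual Behrend weight, and $\lambda(E,\gamma)=0$ for every $\gamma\ne0$ along which $E$ is very stable.*

By Theorem 1.3, no other weights depending only on $(g,r,d)$ can cancel the contributions of very general germs.

Two things are left open. We have no closed formula for the coefficients of $t^m$ in $W_{g,r,d}$ when $g\ge1$ and $m\ge2$. We also prove no vanishing when $E$ is reflexive but not locally free, so point singularities are still counted by $\lambda$.

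### 1.5. Previous history

Weights given by multi-monopoles and ADHM monopoles were proposed in [HW, DW]. For a smooth curve of multiplicity one, Doan [Doa] related them to Euler characteristics of spaces of pairs, and Thakar [Tha] computed these. So the calculation behind (1.1) is known. Higher rank invariants of local curves appear in [CDP]. Higher rank stable pairs on $X$, and the critical charts used in Section 2, are treated by Toda [Tod]. Theorem 1.2 in rank one is due to Bridgeland [Bri].

Reducing curve counts to smooth curves by a generic deformation is the method of Ionel–Parker [IP]. Pardon [Par] carried it out in complex geometry by regluing neighbourhoods of curves, and we borrow this idea. Kinjo–Masuda [KM] describe sheaves on torsors under canonical bundles as critical loci. Potentials pulled back from a space of planar curves are used in [MT, Section 4], and the role of Severi strata goes back to Shende [She].

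### 1.6. Outline of the paper

Section 2 proves Theorem 1.2. Section 3 describes a neighbourhood of an arbitrary curve as a twisted local surface. Sections 4, 5 and 6 prove Theorems 1.3, 1.4 and 1.5.

### 1.7. Notation and convention

We work over $\mathbb C$. Calabi–Yau threefolds and their families carry a holomorphic volume form, and $H^1(\mathcal O_X)=0$. We write $\mathfrak M(U)$ for the stack of compactly supported pure one-dimensional sheaves on $U$, and $Q=\mathbb P^1\times\mathbb P^1$. Integration $\int de$ is with respect to the Euler characteristic. For a holomorphic function $f$ on a manifold $V$ with $f(p)=0$, the Behrend function of its critical locus is [Beh]
$$\nu_f(p)=(-1)^{\dim V}\chi\bigl(R\Gamma_{\{\operatorname{Re}f\ge0\}}\mathbb Q_V\bigr)_p.\tag{1.4}$$
Under Serre duality $b$ is a linear form on $\operatorname{Ext}^1(E,F)$, and $a\circ b$ is the form $v\mapsto\langle b,v\circ a\rangle$ on $\operatorname{Ext}^1(F,F)$. Obstruction classes form a cone, so we ignore their signs.

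## 2. Very stable bundles and Behrend functions

### 2.1. Obstruction classes

Let $(F,a)$ be an $E$-pair. At a general point of the support, choose a frame of $E$ and coordinates $(x,y,w)$ in which the support is $y=w=0$. Then $F$ is a free module $V$ over the ring $R$ of functions of $x$, with commuting operators $y,w$. The elements $a$ and $b$ become $R$-linear maps $R^r\to V\to R^r$. Since $b$ is a section of the pure sheaf $\mathcal Ext^2(F,E)$, it is determined at general points.

**Lemma 2.1.** *If $a\circ b$ is an obstruction class, then $\operatorname{tr}\bigl(b\,h(y,w)\,a\bigr)=0$ for every polynomial $h$.*

*Proof.* The Koszul resolution identifies $\mathcal Ext^2(F,F)$ with the quotient of $\operatorname{End}_RV$ by commutators with $y$ and $w$. The class $a\circ b$ is represented by the matrix $ab$. An obstruction class is represented by $s^{-n}[\tilde y,\tilde w]|_{s=0}$, where $\tilde y,\tilde w$ commute modulo $s^n$. Now $\operatorname{tr}\bigl((c\tilde y+c'\tilde w)^j[\tilde y,\tilde w]\bigr)=0$ identically, and powers of linear forms span all polynomials. ∎

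**Corollary 2.2.** *(i) A line bundle is very stable along every cycle.*

*(ii) Let $C$ be reduced. If there is no nonzero nilpotent $\Phi\in H^0(\mathcal End(E)\otimes\omega_C)$, then $E$ is very stable along $[C]$.*

*Proof.* Suppose that $a\circ b$ is an obstruction class. In (i), the lemma says that $b$ kills the submodule generated by $a$, which is $V$. In (ii), $V$ has rank one, so $ab=0$. As $\operatorname{Ext}^2(F,E)=\operatorname{Hom}(F,E\otimes\omega_C)$, we obtain $\Phi=ba$ with $\Phi^2=0$. Hence $\Phi=0$ and $b=0$. ∎

### 2.2. Transverse slices

**Lemma 2.3.** *Let $f$ be holomorphic on $V$, and let $Z\subset V$ be a submanifold of codimension $c$ through $p$. Suppose that no nonzero conormal vector to $Z$ at $p$ is a limit of covectors $\lambda_j\,df(p_j)$ with $p_j\to p$. Then $\nu_{f|_Z}(p)=(-1)^c\nu_f(p)$.*

*Proof.* The microsupport of the complex in (1.4) lies in the closure of the multiples of $df$ [KS, Corollary 6.4.4]. So $i\colon Z\to V$ is non-characteristic, and $i^!=i^*[-2c]$ on this complex [KS, Proposition 5.4.13]. The functor $i^!$ commutes with $R\Gamma_{\{\operatorname{Re}f\ge0\}}$. ∎

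### 2.3. Proof of Theorem 1.2

Put $G=E\oplus F[-1]$. It has no negative self-extensions, its automorphism group is $\operatorname{Aut}E\times\operatorname{Aut}F$, and
$$\operatorname{Ext}^1(G,G)=V_0\oplus\operatorname{Hom}(E,F)\oplus\operatorname{Ext}^2(F,E),\qquad V_0=\operatorname{Ext}^1(E,E)\oplus\operatorname{Ext}^1(F,F).$$
Write its elements as $(x,a',b)$. By [Tod, Theorem 1.1], the stack of complexes has an atlas $\operatorname{Crit}(f)$ at $G$, of relative dimension $\dim\operatorname{Aut}G$. Here $f$ is defined near $0\in\operatorname{Ext}^1(G,G)$, has no terms of degree $\le2$, and is invariant under the group $\mathbb C^*$ which scales $F$. The atlas is equivariant. Hence
$$f=f_0(x)+\langle b,\mu(x,a')\rangle+R,\qquad \mu(x,a')=A(x)a',\quad A(0)=0,\quad R=O(|b|^2).$$
As in [JS, Section 10], the fixed locus $\operatorname{Crit}(f_0)$ is the versal space of $(E,F)$. After scaling $a$, the point $p=(0,a,0)$ represents $I$.

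Let $\eta_b=\langle b,\partial_x\mu(0,a)\rangle\in V_0^\vee$. We claim that

$(\ast)$ for $b\ne0$, the covector $\eta_b$ is not a limit of covectors $\lambda_j\,df_0(x_j)$ with $x_j\to0$.

Let $\kappa$ be a formal Kuranishi map for the atlas, with values in $\operatorname{Ext}^2(G,G)$. Its components lie in the ideal of $df$, so $\kappa=M\cdot df$ for some matrix $M$. The quadratic part of $df$ at $(0,a,b)$ is $\eta_b$, and that of $\kappa$ is the Yoneda square. Thus $M(0)\eta_b=(b\circ a,\,a\circ b)$.

If $\eta_b=0$, then $a\circ b=0$. If $\eta_b$ is a nonzero limit, curve selection gives an arc $x(s)$ with $df_0(x(s))=s^n\eta_b+\cdots$. This arc deforms $(E,F)$ modulo $s^n$, with obstruction $M(0)\eta_b$. In both cases $a\circ b$ is an obstruction class, so $b=0$. This proves $(\ast)$.

Set $f^\tau=f_0+\langle b,\mu\rangle+\tau R$ for $0\le\tau\le1$. By $(\ast)$, we have $|df^\tau|\ge c|b|$ near $p$ for some $c>0$. Following Kuo [Kuo], consider the vector field
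$$\partial_\tau-R\,\overline{\nabla f^\tau}/|\nabla f^\tau|^2 .$$
It preserves $f^\tau$, it is smooth where $b\ne0$, and its second term is $O(|b|)$. Its flow is therefore a homeomorphism near $p$ which fixes $\{b=0\}$. By (1.4), $\nu_f(p)=\nu_{f^0}(p)$.

By $(\ast)$, $\mu$ is a submersion at $(0,a)$. So $Z=\{\mu=0\}$ is smooth of dimension $\dim V_0+\chi(E,F)$. Taking $\mu$ as part of a coordinate system, we can write $f^0=f_0|_Z+\langle b+h,\mu\rangle$, where $h$ is independent of $b$. The last term is a nondegenerate quadratic form in separate variables. By Lemma 2.3,
$$\nu_f(p)=\nu_{f_0|_Z}(0,a)=(-1)^{\chi(E,F)}\nu_{f_0}(0).$$
Multiplying by $(-1)^{\dim\operatorname{Aut}G}$ gives the theorem. ∎

In particular, $Z_{\mathcal O_X}$ is the series of local stable pair invariants of [MT].

## 3. Twisted local surfaces

### 3.1. Projections

For a smooth surface $S$ and $\alpha\in H^1(S,K_S)$, let $X_\alpha\to S$ be the corresponding $K_S$-torsor. It is a Calabi–Yau threefold.

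We use the following gluing construction twice. A locally injective continuous map from a compact metric space to a manifold, not necessarily Hausdorff, factors as an embedding in a Hausdorff manifold followed by a local isomorphism. One glues small charts along the compact space.

**Lemma 3.1.** *Let $C$ be a reduced compact curve in a Calabi–Yau threefold $U$. Let $p\colon U\to Q$ be a submersion which is locally injective on $C$. After shrinking $U$, the map $p$ factors as*
$$U\subset X_\alpha\to S\to Q,$$
*where $U$ is open in $X_\alpha$, the map $S\to Q$ is a local isomorphism, and $C\to S$ is injective. A bundle with a holomorphic connection along the fibres of $p$ is pulled back from $S$.*

*Proof.* The gluing construction gives $S$. If $(x,y)$ are coordinates on $S$, the volume form is locally $dx\wedge dy\wedge dw$, and $w$ is unique up to adding a function of $(x,y)$. So the local maps $w\,dx\wedge dy$ to $K_S$ glue to a map to a torsor. It is a local isomorphism and is injective on $C$. The horizontal sections of the connection define the bundle on $S$. ∎

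### 3.2. The potential

Let $D$ be a compact effective divisor on $S$ whose components satisfy $-K_S\cdot D_i\ge4$. Then $D_i^2>0$ by adjunction, so $K_S|_D$ is an iterated extension of line bundles of negative degree on the $D_i$. Hence $H^1(\mathcal O_D(D))=H^0(K_S|_D)^\vee=0$. The space $B$ of divisors near $D$ is therefore smooth, with $T^*_{D'}B=H^1(K_S|_{D'})$.

The line bundle $\mathcal O(D'-D)$ is trivialized outside a compact set, so it has a logarithm in $H^1_c(S,\mathcal O_S)$. Define
$$\Psi_\alpha(D')=\langle\alpha,\log\mathcal O(D'-D)\rangle .$$
Up to constants this function is additive in $D'$, and $d\Psi_\alpha(D')=\alpha|_{D'}$.

Let $\{x=0\}$ be a disc transverse to $D_{\rm red}=\{y=0\}$ at a smooth point. After shrinking $S$, the polar part $h'(y)\,dx\wedge dy/x$ defines a class $\alpha$. For this class, $\Psi_\alpha(D')$ is a constant multiple of the sum of $h$ over $D'\cap\{x=0\}$, up to an additive constant. Call linear combinations of these *disc classes*. They span $T^*_DB$, since a first order deformation of $D$ which fixes all such sums vanishes at general points of $D$.

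Let $\pi\colon\mathfrak M(S)\to B$ be the Fitting support map, where it is defined.

**Lemma 3.2.** *Suppose that $\operatorname{Hom}_S(F,F\otimes K_S)=0$.*

*(i) Near $F$, the stack $\mathfrak M(S)$ is smooth, and direct image identifies $\mathfrak M(X_\alpha)$ with $\operatorname{Crit}(\Psi_\alpha\circ\pi)$.*

*(ii) Suppose that $d(\Psi_{\alpha_s}\circ\pi)(F_s)=s^n\eta+\cdots$ along an arc $(F_s,\alpha_s)$ through $(F,\alpha)$, with $n\ge1$. Then the restriction of $\eta$ to $\operatorname{Ext}^1_{X_\alpha}(F,F)$ is an obstruction class.*

*Proof.* Smoothness follows from Serre duality. An $\mathcal O_{X_\alpha}$-module structure on $F$ consists of local maps $w_i\colon F\to F\otimes K_S$ with $w_i-w_j=\alpha_{ij}$. It exists if and only if
$$\alpha\cdot\mathrm{id}\in\operatorname{Ext}^1_S(F,F\otimes K_S)=\operatorname{Ext}^1_S(F,F)^\vee$$
vanishes, and it is then unique. The same holds in families.

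The value of this covector on $v$ is $\langle\alpha,\operatorname{tr}v\rangle$, where the trace is taken with supports. If $F$ is locally the cokernel of a square matrix $\varphi$, then $\operatorname{tr}v$ is the polar part of $\operatorname{tr}(\varphi^{-1}\dot\varphi)=(\log\det\varphi)^{\displaystyle\cdot}$. So the covector is $d(\Psi_\alpha\circ\pi)$, which proves (i).

In (ii), $F_s$ lifts modulo $s^n$, and $\eta$ obstructs the next order of the $w_i$. The Koszul resolution gives a triangle
$$R\!\operatorname{Hom}_{X_\alpha}(F,F)\to R\!\operatorname{Hom}_S(F,F)\to R\!\operatorname{Hom}_S(F,F\otimes K_S).$$
The obstruction on the threefold is the image of $\eta$ under the connecting map. This map is Serre dual to $\operatorname{Ext}^1_{X_\alpha}\to\operatorname{Ext}^1_S$. ∎

### 3.3. Cycles on a general torsor

Let $\mathcal Z\subset T^*B$ consist of those $(D',\xi)$ for which $\xi$ vanishes on the normalization $\widetilde D_i$ of every component of $D'$. A torsor which is trivial on a finite cover of $\widetilde D_i$ is trivial on $\widetilde D_i$, by taking traces. Its section is unique, since $K_S$ is negative. So $D'$ is the image of a compact cycle on $X_\alpha$ if and only if $(D',\alpha|_{D'})\in\mathcal Z$, and that cycle is unique.

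**Lemma 3.3.** *We have $\dim\mathcal Z\le\dim B$. Near a general point of a component of dimension $\dim B$, the following hold.*

*(i) $\mathcal Z$ is the conormal bundle of a family of divisors $D'=\sum m_iD_i$. The maps $\widetilde D_i\to S$ are immersions, and they run over all their small deformations.*

*(ii) The cycle over $D'$ is $\sum m_iC_i$, with the $C_i$ smooth and disjoint.*

*(iii) After adding a small disc class to $\alpha$, the graph of $d\Psi_\alpha$ meets $\mathcal Z$ transversally over $D'$.*

*Proof.* Stratify $B$ by the multiplicities and the geometric genera $g_i$. Over $D'$, the fibre of $\mathcal Z$ is a linear space of codimension
$$\sum_ih^1(\widetilde D_i,K_S)=\sum_i(g_i-1-K_S\cdot D_i).$$
The classical dimension theorem for Severi varieties says that the stratum has at most this dimension. It also says that, in case of equality, $D'_{\rm red}$ is generically nodal. See [HM, Chapter 3.B]; the proof is infinitesimal and uses only that the normal sheaves have degree at least $2g_i+2$. In case of equality the tangent space of the stratum is $\bigoplus H^1(\widetilde D_i,K_S)^\vee$. This gives the bound and (i).

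The kernel of $H^1(D'_{\rm red},K_S)\to\bigoplus H^1(\widetilde D_i,K_S)$ has one coordinate for each node, namely the difference between the lifts of the two branches. These coordinates are nonzero for general $\xi$, which gives (ii).

For (iii), we need the restriction of $\Psi_\alpha$ to the stratum to have a nondegenerate Hessian. A disc class with $h=y^2$ adds to the Hessian the square of the evaluation of a normal vector field at a point. Such evaluations span the cotangent space, so a small general combination of their squares suffices. ∎

## 4. The universal weights

### 4.1. Jets of germs

Fix a type $(g,r,d)$. Let $C_k$ be the subscheme defined by $\mathcal I_C^k$. The *$k$-jet* of a germ is $(C_k,E|_{C_k})$. It is a point of the algebraic stack of projective curves with a vector bundle. Let $J_k$ be the closure of the set of all $k$-jets.

For $\ell=(\ell_1,\ell_2)$ with both entries large, let $T_{k,\ell}$ parametrize the following data:

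- an immersion $C\to Q$ of bidegree $\ell$, whose $k$-th infinitesimal neighbourhood is denoted by $S_k$;
- a $K_S$-torsor on $S_k$ with a section over $C$;
- a bundle on $S_k$ of rank $r$ and degree $d$.

The immersions form an irreducible stack, and the torsors form a vector bundle over it. Bundles on $S_k$ form a smooth connected stack. So $T_{k,\ell}$ is irreducible. These data can be given by cocycles on an annulus which are polynomial in the normal coordinate, so they extend to germs. We obtain a map $T_{k,\ell}\to J_k$.

**Lemma 4.1.** *$J_k$ is irreducible, and $T_{k,\ell}\to J_k$ is dominant for all $\ell_1,\ell_2\gg0$.*

*Proof.* Given a germ, choose line bundles of large degrees $\ell_1,\ell_2$ on $C_{k+2}$, and a general pencil of sections of each. These give a map to $Q$ which is a submersion along $C$ and an immersion on $C$. The obstruction to a connection along its fibres lies in $H^1(\mathcal End(E)\otimes K_Q^{-1})=0$. The proof of Lemma 3.1, applied to finite order, shows that the $k$-jet comes from $T_{k,\ell}$.

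Apply this to a very general point of $T_{k,\ell'}$. It follows that the closure of the image of $T_{k,\ell'}$ lies in that of $T_{k,\ell}$ for all $\ell\gg\ell'$. Irreducible closed subsets through a fixed point have bounded dimension, so these closures stabilize. ∎

A property holds for *general* germs if, for some $k$, it holds whenever the $k$-jet lies in a certain dense open subset of $J_k$. *Very general* refers to countably many such conditions.

**Lemma 4.2.** *For each $m$ there is a holomorphic family of germs over a ball $\mathbb B$ in a Banach space such that:*

*(i) $mC$ is an isolated cycle in every member;*

*(ii) for every $k$, each nonempty open subset of $\mathbb B$ has Zariski dense image in $J_k$.*

*Proof.* Lemma 3.3, applied to $m$ times an immersed curve in $Q$, gives one germ in which $mC$ is isolated. Choose coordinates $(x,y,w)$ with $C=\{y=w=0\}$, and a frame of $E$. Reglue the box $|x|<2$ along $1<|x|<2$ by the flow of a divergence-free vector field tangent to $C$. Reglue $E$ by the exponential of a matrix-valued function. We take both to be holomorphic and uniformly small on a fixed neighbourhood of the closed annulus. This defines $\mathbb B$.

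(i) Fix a closed tube around $C$ in which $mC$ is the only cycle of its homology class. Cycles of this class are locally branched covers of degree $m$ of discs, so they form normal families. Hence, for $\mathbb B$ small, no such cycle in a reglued tube touches its boundary. The component of the cycle space through $mC$ is then compact. Its intersections with the slices $x=\text{const}$ are constant by the maximum principle, so it is a point.

(ii) By the identity theorem it suffices to treat $\mathbb B$ itself. By the proof of Lemma 4.1, the central germ and its volume form agree, to any given order, with a member of an irreducible family of germs dominating $J_k$. Take a formal arc in that family.

To finite order along $C$, the arc is trivial on a slightly larger box and on the complement of a slightly smaller box. Indeed, these meet $C$ in Stein curves, and every function on them is the divergence of a vector field vanishing on $C$. So the arc is a formal regluing. Its coefficients can be taken polynomial in $y,w$, and then they lie in our Banach space. An equation satisfied by the jets of $\mathbb B$ therefore holds along every such arc, and hence on $J_k$. ∎

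By Baire's theorem, very general germs exist.

### 4.2. General germs

**Proposition 4.3.** *Fix $m$ and $N$. The coefficient of $z^N$ in $Z_E(mC)$ is the same for all general germs. For a general germ, every point of $P_N(E,mC)$ is regular.*

*Proof.* Call a $k$-jet *sufficient* if $\mathfrak M(C_{k-m})\subset\mathfrak M(C_k)$ is an isomorphism near every sheaf occurring in $P_N(E,mC)$. This is a constructible condition.

For a germ $U$ with sufficient jet, $\mathfrak M(U)=\mathfrak M(C_k)$ near these sheaves. To see this, note that $\mathcal I_C^mF=0$. If a deformation of $F$ is killed by $\mathcal I_C^{k-m}$, then any lift across a small extension is killed by $\mathcal I_C^k$, and hence again by $\mathcal I_C^{k-m}$.

If $mC$ is isolated, all nearby sheaves are supported on $C$. Some jet is then sufficient, by the Nullstellensatz and the compactness of $P_N(E,mC)$. This applies to every member of $\mathbb B$. By Lemma 4.2(ii) and Baire's theorem, the sufficient jets are dense in some $J_k$. On them our coefficient is a constructible function of the jet, so it is generically constant.

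For the second assertion, restrict to a dense open subset on which:

- $C$ is infinitesimally rigid;
- the isomorphism above holds for the whole family;
- the relative intrinsic normal cone of $\mathfrak M(C_k)$ is flat over the base.

Curvilinear obstructions are the points of the normal cone [BF, Proposition 4.7]. By flatness, every obstruction class then already arises with the threefold held fixed.

For a fixed threefold the obstruction cone is Lagrangian [Beh, Theorem 4.9], as the Kuranishi map is a gradient [JS, Theorem 5.5 and Section 9]. So the relevant part of $\mathfrak M(C_k)$ has a finite stratification by smooth substacks $\mathfrak S$ such that obstruction classes at $F\in\mathfrak S$ annihilate $T_F\mathfrak S$. After shrinking the base, we may choose it in families.

Now fix $C_k$ and vary $E$. The stack of triples $(E,F,a)$ with $F\in\mathfrak S$ is smooth, since $H^1(\mathcal End\,E)\to\operatorname{Ext}^1(E,F)$ is onto. By generic smoothness, its projection to the stack of bundles is a submersion over a general $E$. This means that
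$$T_F\mathfrak S\to\operatorname{Ext}^1(E,F),\qquad v\mapsto v\circ a,$$
is onto. If $a\circ b$ is an obstruction class, then $b$ annihilates this image, so $b=0$. ∎

### 4.3. Proof of Theorem 1.3

Proposition 4.3 defines $W_{g,r,d}$ and proves very stability. It remains to compute.

Let $m=1$. Then $F$ is a line bundle on a rigid curve, so $\nu(F)=(-1)^{g-1}$ and $N=r\chi(F)-d$. The space $P_N$ is smooth of dimension $N+g-1$. On the Jacobian, represent $R\!\operatorname{Hom}(E,F)$ by vector bundles $V^0\to V^1$. Then $\operatorname{ch}(V^0-V^1)=N-r\theta$, and $P_N\subset\mathbb P(V^0)$ is the transverse zero locus of a section of $V^1(1)$. Hence
$$e(P_N)=\operatorname*{Res}_{h=0}\int_{\operatorname{Jac}}\Bigl(\frac{1+h}h\Bigr)^N\exp\Bigl(\frac{r\theta}{h(1+h)}\Bigr)dh=r^g\operatorname*{Res}_{y=0}\frac{(1-y)^{2g-2}}{y^{N+g}}\,dy,$$
where $y=h/(1+h)$. This gives (1.1).

Let $g=0$. A general germ is formally $\mathcal O(-1)^{\oplus2}$, with $E=\bigoplus\mathcal O(d_i)$ and $|d_i-d_j|\le1$. Localize with respect to the torus which scales the summands. The fixed pairs are direct sums of rank one pairs, and $\nu(\bigoplus F_i)=\prod\nu(F_i)$ by [JS, Theorem 5.11]. The rank one series is $\prod_{n>0}(1-(-z)^nt)^n$ [PT]. Therefore
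$$W_{0,r,d}=\prod_i\prod_{n>0}\bigl(1-(-z)^{r(n+d_i)-d}\,t\bigr)^n .$$
The factor with $N=r\chi-d$ has exponent $\sum_i\max(\chi-d_i,0)=\max(N,0)$. This gives (1.2). ∎

**Remark 4.4.** Some hypothesis on $E$ is needed in Theorem 1.4. Suppose that $E$ restricts to $\mathcal O(1)\oplus\mathcal O(-1)$ on a $(-1,-1)$-curve $C$. Then $P_0(E,[C])$ is a point and $Z_E([C])$ has constant term $-1$. The series (1.2) has no term $z^0t$.

## 5. The GV formula in higher rank

### 5.1. Overview of the proof

We project a neighbourhood of $\gamma$ to a surface and write each space of pairs as the critical locus of a function pulled back from $B$. Very stability ensures that, when the torsor is varied, the critical points are still pairs. The difference between the two sides of (1.3) is then controlled by a cycle supported on $\mathcal Z\subset T^*B$. Its multiplicities are computed by general germs, where they vanish by the definition of $W_{g,r,d}$.

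### 5.2. An index lemma

Let $\Omega\subset T^*B$ be open, and let $\pi\colon Y\to B$ be a holomorphic map from a manifold. Suppose that
$$K_Y=\{(y,\xi)\in Y\times_B\Omega:\ \pi^*\xi=0\}$$
is proper over $\Omega$. It is the zero locus of a section of $T^*Y$. Its localized Euler class pushes forward to an analytic cycle $\Lambda_Y$ of dimension $\dim B$ in $\Omega$. For a function $\Psi$ with $d\Psi(D)\in\Omega$, put
$$i_Y(D,\Psi)=\int_{\pi^{-1}(D)}\nu_{\Psi\circ\pi}\,de .$$
Extend both definitions linearly to finite sums $Y=\sum c_jY_j$ with $c_j\in\mathbb Q$.

**Lemma 5.1.** *(i) If $\Lambda_Y=0$, then $i_Y(D,\Psi)=0$.*

*(ii) Suppose that, near $d\Psi(D)$, the images of the $K_{Y_j}$ lie in a submanifold of dimension $\dim B$ transverse to the graph of $d\Psi$. Then $i_Y(D,\Psi)$ is the multiplicity of this submanifold in $\Lambda_Y$.*

*Proof.* Consider one manifold $Y$, and let $\rho$ be the squared distance to $D$. The characteristic cycle of $\nu_{\Psi\circ\pi}$ is the normal cone of the critical locus [Beh]. This cone is the limit, as $s\to\infty$, of the graphs of $s\,d(\Psi\circ\pi)$.

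The critical locus is proper over a small ball around $D$. By the microlocal index theorem [KS, Section 9.5], $i_Y(D,\Psi)$ is the intersection number of the cone with the graph of $\partial(\rho\circ\pi)$ over this ball. The intersection is compact and lies over $D$.

For large $s$, the same number therefore counts the zeros of $\pi^*(d\Psi-s^{-1}\partial\rho)$. By the projection formula, it is the intersection number of $\Lambda_Y$ with the graph of $d\Psi-s^{-1}\partial\rho$. Both assertions follow. ∎

### 5.3. Critical charts for pairs

Fix $X$, $E$ and $\gamma$, with $E$ very stable along $\gamma$. Let $C$ be the support of $\gamma$, and fix a bound $N_0$. We treat $E$-pairs and $\mathcal O_X$-pairs simultaneously, for all cycles $\le\gamma$ and all $N\le N_0$. The sheaves $F$ involved form a bounded family.

Let $\mathcal O(1)$ be very ample. Choose $k_1$ as large as we wish, and then a sufficiently large multiple $k_2$ of $k_1$. General pencils in $\mathcal O(k_1)$ and $\mathcal O(k_2)$ give a map $p=(u,v)$ to $Q$. It is defined and smooth along $C$, since both conditions fail only in codimension two. It is finite and birational on $C$, hence locally injective there.

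The fibres of $p$ are tangent to a map $\mathcal O(-2k_1-2k_2)\to T_X$. As $H^1(\mathcal End(E)(2k_1+2k_2))=0$, the bundle $E$ has a connection along them. Lemma 3.1 gives $S$, a class $\alpha_0$ and a bundle $E_S$. We also write $E$ for the pullback of $E_S$ to any torsor. Since $k_2\gg k_1$, all our sheaves satisfy
$$\operatorname{Hom}_S(F,F\otimes K_S)\subset\operatorname{Hom}_{\mathbb P^1}\bigl(u_*F,\ u_*F\otimes\mathcal O(-2-2k_2/k_1)\bigr)=0 .$$
So Lemma 3.2 applies to them. Let $D$ be the image of $\gamma$ in $S$. Adding disc classes to $\alpha_0$, we obtain a ball $A$ of classes such that $(D',\alpha)\mapsto\alpha|_{D'}$ identifies $B\times A$ with a neighbourhood $\Omega$ of $\alpha_0|_D$ in $T^*B$.

**Proposition 5.2.** *After shrinking $\Omega$, there is a manifold $Y\to B$ with $K_Y$ proper over $\Omega$, and with the following property. Let $\alpha$ be any class defined near $D'$ with $\alpha|_{D'}\in\Omega$. Then the critical points of $\Psi_\alpha\circ\pi$ over $D'$ are the $E$-pairs on $X_\alpha$ with $\chi(E,F)=N$ whose cycle lies over $D'$ and is near $\gamma$. At such a pair,*
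$$\nu_{\Psi_\alpha\circ\pi}(F,a)=(-1)^N\nu(F).\tag{5.1}$$
*These statements persist under small deformations of $E_S$.*

*Proof.* Let $(F,a)\in P_N(E,\gamma)$. Let $V$ be the smooth versal space of $F$ on $S$. Over $V$, represent $R\!\operatorname{Hom}(E_S,F)$ by a complex $\delta\colon V^0\to V^1$ with $\delta(0)=0$. The stack of all maps from $E_S$ to sheaves on $S$ has the atlas
$$Z=\{(x,a'):\ \delta(x)a'=0\}\subset V\times V^0 .$$
The differentials of its equations at $(0,a)$ are the covectors $\eta_b(v)=\langle b,v\circ a\rangle$, for $b\in\operatorname{Ext}^1(E,F)^\vee$.

By curve selection, Lemma 3.2(ii) and regularity, no $\eta_b$ with $b\ne0$ is a limit of covectors $\lambda_j\pi^*\xi_j$, taken at points $x_j\to0$ with $\xi_j\to\alpha_0|_D$. This is a disjointness condition between closed cones. It is therefore open in $(F,a,\xi,E_S)$, and it has three consequences near our point:

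- $Z$ is smooth, of dimension $\dim V+N$;
- $\pi^*\xi$ vanishes on the tangent space of $Z$ only if it vanishes on that of $V$;
- (5.1) holds, by Lemma 2.3.

By Lemma 3.2(i), the critical points are thus pairs on $X_\alpha$, and the pairs have no automorphisms on $S$. The gluing construction of Section 3.1 gives a manifold $Y$ containing $P_N(E,\gamma)$.

For properness, complete the torsors to $\mathbb P^1$-bundles over the universal divisor. The pairs on the $X_\alpha$ form an open subset of a moduli space which is projective over $B\times A$. The central fibre of this open subset is the compact space $P_N(E,\gamma)$, since $\gamma$ is the only cycle over $D$. So the pairs with cycle near $\gamma$ form a proper family over a smaller base, and this family lies in $Y$. ∎

In the projective family just used, $N$ is bounded below. It follows from properness that a lower bound for $N$ which holds on $X$ also holds for all nearby pairs, after shrinking $\Omega$.

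### 5.4. Proof of Theorem 1.4

The series $W_{g,1,d}$ does not depend on $d$; call it $W_g$. By (1.1), its linear term is
$$(z^{1/2}+z^{-1/2})^{2g-2}\,t=(z^{1-g}+\cdots)\,t .$$
So there are unique constructible functions $e_g$, with rational values, such that
$$\log Z_{\mathcal O}=\sum_{\gamma',\,g\ge0}e_g(\gamma')\log W_g(z,t^{\gamma'})\tag{5.2}$$
holds in the coefficients of $z^N$ with $N\le1$. They are found by induction on the cycle and descending induction on $g$. This definition makes sense on every $X_\alpha$ as well.

Let $\Delta(\gamma)$ be the coefficient of a fixed $z^Nt^\gamma$ in the difference of the logarithms of the two sides of (1.3). We must show that $\Delta(\gamma)=0$.

*Step 1: choices.* Fix a lower bound for $\chi(E,F)$ and $\chi(F)$ on $E$-pairs and $\mathcal O$-pairs with cycle $\le\gamma$. This also bounds the genus of any smooth curve whose structure sheaf obeys it. Expanding the logarithms and the recursion (5.2) writes $\Delta(\gamma)$ as a finite rational linear combination of products
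$$\prod_i\,[z^{N_i}]\,Z_{E_i}(\gamma_i),\qquad \gamma=\sum_ik_i\gamma_i,\quad E_i\in\{E,\mathcal O\},\quad N_i\le N_0 .\tag{5.3}$$
The coefficients depend only on the numerical data of the decomposition. Only finitely many coefficients of finitely many series $W$ are relevant.

Choose a jet order $k$ which works for all of them in Proposition 4.3. Then choose the projection in Section 5.3 with degrees so large that Lemma 4.1 applies to all the corresponding types.

*Step 2: the cycle.* For each term (5.3), take the product $\prod Y_i$ of the charts of Proposition 5.2, and map it to $B$ by $\sum k_i\pi_i$. Since $\Psi_\alpha$ is additive, its critical locus on the product is the product of the critical loci, and the Behrend functions multiply. Addition of divisors is finite, so the properness assumption of Section 5.2 holds.

Let $Y$ be the resulting linear combination. Every decomposition of a cycle near $\gamma$ is near a unique decomposition of $\gamma$, and our lower bound persists. Hence
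$$i_Y(D',\Psi_\alpha)=\Delta(\gamma')\tag{5.4}$$
for every cycle $\gamma'$ near $\gamma$ on a torsor $X_\alpha$, with image $D'$ and $\alpha|_{D'}\in\Omega$. By Lemma 5.1(i), it suffices to prove that $\Lambda_Y=0$.

*Step 3: multiplicities.* Suppose that $\Lambda_Y$ has a component. It lies in $\mathcal Z$ and has dimension $\dim B$. Choose a general point of it and a class $\alpha$ as in Lemma 3.3. By Lemma 5.1(ii) and (5.4), its multiplicity is $\Delta(\gamma')$. Here $\gamma'=\sum m_iC_i$ is an isolated cycle on $X_\alpha$, with smooth disjoint components.

The series $Z_E$ and $Z_{\mathcal O}$ are multiplicative over disjoint curves. So their logarithms, and the functions $e_g$, vanish on disconnected cycles. If there are at least two components, then $\Delta(\gamma')=0$.

Suppose that $\gamma'=mC'$. By Lemma 3.3(i), we may take the immersion $C'\to Q$ to be general. Adding a small disc class, we may also take the $k$-jet of the torsor along $C'$ to be general, while keeping transversality.

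Finally, deform $E_S$ near the curve by a small regluing, so that its $k$-jet becomes general. This does not change the relevant coefficients of $Z_E(jC')$, $j\le m$. Indeed, by Proposition 5.2 they are Behrend-weighted Euler characteristics of compact critical loci which vary in a proper family. They are therefore degrees of virtual classes [Beh], and so are constant.

We have reached a general point of $T_{k,\ell}$, hence a general germ by Lemma 4.1. In all relevant coefficients,
$$\sum_jZ_{\mathcal O}(jC')t^j=W_g,\qquad \sum_jZ_E(jC')t^j=W_{g,r,d},$$
where $g$ is the genus of $C'$ and $d=\deg E|_{C'}$. The recursion (5.2) gives $e_g(C')=1$, and all other values $e_{g'}(jC')$ are zero. Hence $\Delta(mC')=0$. This proves that $\Lambda_Y=0$, and so proves (1.3).

*Step 4: the exponents.* By Corollary 2.2(i), the identity (1.3) holds for $E=\mathcal O_X$ in every coefficient. This gives uniqueness. It gives integrality by induction, since $Z_{\mathcal O}$ and the $W_g$ have integer coefficients. The series $Z_{\mathcal O}$ is equivalent to the local GV invariants. If $\gamma$ is not a proper multiple, the coefficient of $t^\gamma$ in $\log Z_{\mathcal O}$ is $\sum_ge_g(\gamma)(z^{1/2}+z^{-1/2})^{2g-2}$. Thus $e_g(\gamma)=n_{g,\gamma}$. ∎

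## 6. Holomorphic Casson invariants

### 6.1. Definition

Fix an ample class $H$, a rank $r$ and a class $c\in H^2(X,\mathbb Z)$ with $\gcd(r,c\cdot H^2)=1$. We recall the following from [Tod]. A complex $I$ is *PT-stable* if:

- $\mathcal H^0(I)$ is slope stable, $\mathcal H^1(I)$ is zero-dimensional, and the other cohomology sheaves vanish;
- $\operatorname{Hom}(T[-1],I)=0$ for all zero-dimensional sheaves $T$.

Such complexes have proper moduli spaces with symmetric obstruction theories. Their Behrend function is $-\nu(I)$. Give a complex with Chern character $(r,c,-\beta,-n)$ the monomial $\mathbf x^I=q^nt^\beta$, and let $\mathrm{PT}_{r,c}$ be the generating series of the invariants. Thomas's series is $M((-1)^rq)^{re(X)}\,\mathrm{PT}_{r,c}$, where $M$ is the MacMahon function.

The ideal instanton of $I$ is $(E,\gamma)$, where $E=\mathcal H^0(I)^{\vee\vee}$ and $\gamma$ is the cycle of $E/\mathcal H^0(I)$. If $E$ is locally free, the complexes over $(E,\gamma)$ are exactly those given by $E$-pairs with cycle $\gamma$ [Tod, Section 3.2]. Let $\mathsf P(E,\gamma)$ be the Euler integral of $-\nu(I)\,\mathbf x^I$ over the complexes lying over $(E,\gamma)$.

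Let $\mathsf W(\gamma)$ be the term of $t^\gamma$ on the right side of (1.3), for $c_1(E)=c$, after the substitution
$$z^Nt^\gamma\mapsto q^{(N+c\cdot\gamma)/r}\,t^{[\gamma]} .$$

**Definition 6.1.** Define $\lambda$ recursively by
$$\mathsf P(E,\gamma)=\sum_{\gamma_1+\gamma_2=\gamma}\lambda(E,\gamma_1)\,\mathsf W(\gamma_2).$$
The *holomorphic Casson series* is $\mathrm{Cas}_{r,c}=\int\lambda\,de$.

For fixed $\beta$, the ideal instantons form a bounded constructible family, so the integral makes sense.

### 6.2. Proof of Theorem 1.5

Since $\mathsf W(0)=1$, the values of $\lambda$ have integer coefficients. Put $e_{g,\beta}=\int_{\operatorname{Chow}_\beta(X)}e_g\,de$. Euler integration is multiplicative for the addition of cycles, and it commutes with taking logarithms. Therefore
$$\mathrm{Cas}_{r,c}=\mathrm{PT}_{r,c}\cdot\prod_{\beta>0,\ g\ge0}W_{g,\,r,\,c\cdot\beta}\bigl(q^{1/r},\,q^{c\cdot\beta/r}t^\beta\bigr)^{-e_{g,\beta}} .$$
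Integrating (1.3) for $E=\mathcal O_X$ shows that the rank one stable pair series of $X$ is $\prod W_g(q,t^\beta)^{e_{g,\beta}}$. This identity determines the $e_{g,\beta}$, so they are deformation invariant. The series $\mathrm{PT}_{r,c}$ is deformation invariant because it is defined by virtual classes. Hence so is $\mathrm{Cas}_{r,c}$.

Let $E$ be a stable bundle which is very stable along $\gamma$. By Theorems 1.2 and 1.4,
$$\mathsf P(E,\gamma')=-\nu(E)\,\mathbf x^E\,\mathsf W(\gamma')\qquad\text{for all }\gamma'\le\gamma .$$
Definition 6.1 then gives $\lambda(E,0)=-\nu(E)\,\mathbf x^E$, and $\lambda(E,\gamma')=0$ for $0<\gamma'\le\gamma$. ∎
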